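\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hrho}{\hat\rho}
\newcommand{\brho}{\bar\rho}
\newcommand{\rin}{\rho_{\rm init}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}

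\title{Polynomial and Sharp Error Bounds for Training\\ a Two-Layer Network of Narrow Bumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An average of $N$ bumps of width $\delta$ can be fitted to a function on a convex domain of $\R^d$ by moving the centers with projected stochastic gradient descent. For strongly concave targets, Javanmard, Mondelli and Montanari showed that the risk decays exponentially, up to an error that vanishes if first $N\to\infty$ and then $\delta\to0$. Their estimate requires $N$ to be exponential in a power of $1/\delta$, and it has no rate in $\delta$.

We prove their inequality, under weaker assumptions, with an error that is polynomial in all the parameters of the algorithm. With a suitable amount of injected noise, $N\delta^d\to\infty$ suffices, while $N\delta^d\gtrsim1$ is necessary. Exponential decay also holds for positive targets that are not concave. For smooth data and a positive initial density, we show that the squared $L^2$ distance between the network and the limiting porous medium equation has the exact order $\delta+1/(N\delta^d)$, with constants independent of time. For a class of kernels and targets, this last result holds without injected noise.
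\end{abstract}

\section{Introduction}

Suppose that we observe noisy values of a function $f$ at uniformly random points of a convex set $\Omega\subset\R^d$. We fit them with the two-layer network
\begin{equation}\label{eq:net}
\hat f(x;w)=\frac1N\sum_{i=1}^NK^\delta(x-w_i),\qquad K^\delta(x)=\delta^{-d}K(x/\delta).
\end{equation}
Only the centers $w_i$ are trained, and the risk $R_N(w)$ is not convex in them.

Javanmard, Mondelli and Montanari \cite{JMM} studied projected stochastic gradient descent (SGD) for this model, with step size $\eps$ and injected noise of temperature $\tau$. They observed that its limit as $N\to\infty$, $\delta\to0$ is the Wasserstein gradient flow of a displacement convex functional. Their main result, Theorem 5.3, states that if $f$ is $\alpha$-strongly concave, then with high probability
\begin{equation}\label{eq:JMM}
R_N(w^k)\le R_N(w^0)e^{-2\alpha k\eps}+2\tau\Delta'+\Delta,\qquad \lim_{\delta\to0}\ \lim_{N\to\infty,\,\eps\to0}\Delta=0 .
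\end{equation}
Here $\Delta'$ is an explicit bounded entropy term. The inner limit is controlled by propagation of chaos, whose constant is exponential in a power of $1/\delta$. The outer limit is taken by compactness. The authors leave the dependence of $\Delta$ on $N$ and $\delta$ as their main open problem. They also ask whether the noise and the concavity are needed.

We prove the following.
\begin{itemize}
\item[$(i)$] Inequality \eqref{eq:JMM} holds with $\Delta$ bounded by a fixed power of $\delta+\delta^2/\tau+\tau/(N\delta^{d+2})$, plus a polynomial step size term (Theorem \ref{th:main}). The constants do not depend on $\tau$, and both $f$ and the initial density may vanish. In fixed dimension, a prescribed risk is therefore reached with polynomially many neurons and samples.
\item[$(ii)$] If $f$ is positive, concavity can be dropped, with $\alpha$ replaced by another positive rate.
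\item[$(iii)$] For smooth data and a positive initial density, the squared distance from the network to the limit equation is $O(\delta+1/(N\delta^d))$ (Theorem \ref{th:sharp}). Neither term can be improved (Proposition \ref{pr:lower}). This holds at each fixed $\tau>0$, and under further conditions at $\tau=0$.
\end{itemize}

The proof of $(i)$ uses neither a mean-field limit nor a solution of the limit equation. We work with the free energy of the joint law of the $N$ neurons. Its dissipation forces the network to be nearly flat at scale $\delta$ away from the boundary. This suffices to transfer the inequalities of displacement convexity to the finite network. In the boundary layer the network is never flat, and there we argue differently. We compare the free energy with a Moreau envelope of the limit functional, which does not see small scales, and show that the gap between them can hardly grow.

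\section{Related literature}

The neurons form a moderately interacting particle system. Oelschl\"ager \cite{Oel} derived the porous medium equation from such systems by an $L^2$ estimate around a smooth positive solution. The nonlocal-to-local limit was treated by compactness in \cite{LM,CEHT}, and \cite{CEHT} includes an application to two-layer networks. See \cite{CEFS} for a rate in one dimension.

The closest work is that of Kim and Park \cite{KP}, who consider continuous-time dynamics on $\R^d$ and allow more general nonlinearities than ours. For fixed $\tau>0$ and positive regular data, they bound a modulated free energy on $[0,T]$ by $C_T(\delta+(N\delta^d)^{-1/2})$. For vanishing viscosity or compactly supported data, they obtain weak convergence without a rate, along suitably chosen viscosities and initial laws. Theorem \ref{th:main} gives a rate in this degenerate regime. Theorem \ref{th:sharp} uses essentially their functional, which goes back to Bresch, Jabin and Wang \cite{BJW}. It replaces $(N\delta^d)^{-1/2}$ by the optimal $(N\delta^d)^{-1}$ and makes the constant independent of $T$. Both theorems cover the boundary and the discrete algorithm.

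Uniform-in-time results for general mean-field networks rest on a log-Sobolev inequality \cite{CRW,CNZ}, or on an assumed decay of the mean-field loss \cite{GB}. The usual log-Sobolev estimates deteriorate exponentially as $\tau$ or $\delta$ decreases.

Several of our tools are borrowed. Entropy production as a source of an $H^1$ bound appears in \cite{LM} and, for interaction energies on manifolds, in \cite{LR}. It is used at the level of the $N$-particle law in \cite{BBG}. Lemma \ref{le:const} is a quantitative form of Allard's strong constancy lemma \cite{All,DR}. The conditional approximation in Lemma \ref{le:cond} is used by Wang \cite{Wan}. The Moreau envelope is a standard Lyapunov function for projected SGD \cite{DD}, and the comparison of slopes follows the scheme of Sandier and Serfaty \cite{SS}. The feedback in Lemma \ref{le:shadow} is an asymptotic coupling in the sense of \cite{Hai}.

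\section{Model and assumptions}

\subsection{Notations}
Functions on $\Omega$ are extended by zero unless stated otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $W_2$ for the Wasserstein distance. Also $\Ent(\sigma)=\int\sigma\log\sigma$, and $H(\cdot|\cdot)$ is relative entropy. Constants $C,c>0$ may change from line to line. They depend only on $\Omega,K,f,\rin$ and the subgaussian constant of the labels.

\subsection{Data}
The samples $(x_k,y_k)$ are i.i.d., with $x_k$ uniform on $\Omega$. Given $x_k$, the variable $y_k-f(x_k)$ is centered and uniformly subgaussian. We assume:
\begin{itemize}
\item[\sf(A1)] $\Omega$ is compact and convex, with $C^2$ boundary and the origin in its interior.
\item[\sf(A2)] $f\in C^2(\Omega)$, $f\ge0$ and $\int f=1$.
\end{itemize}
We normalize $|\Omega|=1$, as is done in the proofs of \cite{JMM}. For a general volume, $\alpha$ becomes $\alpha/|\Omega|$ in the rates. The excess risk is then $R_N(w)=\|\hat f(\cdot\,;w)-f\|^2$.

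\subsection{Neural network and SGD}
\begin{itemize}
\item[\sf(A3)] $K\in C^2(\R^d)$ is even, nonnegative and supported in $B(0;c_0)$, with $\int K=1$.
\item[\sf(A4)] $\rin$ is a probability density that is Lipschitz on $\Omega$.
\end{itemize}
Let $D=\lambda\Omega$, where $\lambda=1-O(\delta)$ is the largest number with $D+B(0;c_0\delta)\subseteq\Omega$. Let $\mathsf P$ be the projection onto $D$. The vectors $w_i^0/\lambda$ are i.i.d.\ with density $\rin$, and
\begin{equation}\label{eq:SGD}
w_i^{k+1}=\mathsf P\Big\{w_i^k-\eps\,\nabla K^\delta(x_{k+1}-w_i^k)\big(y_{k+1}-\hat f(x_{k+1};w^k)\big)+\sqrt{2\eps\tau}\,g_i^{k+1}\Big\}.
\end{equation}
The $g_i^k$ are independent standard Gaussian vectors, $\tau\in[0,1]$ and $\eps\le1/e$. This is the algorithm of \cite{JMM}. Our bounds are expressed through
\begin{equation}\label{eq:par}
\eta=\frac1{N\delta^d},\qquad \kappa=\delta+\frac{\delta^2}{\tau}+\frac{\tau}{N\delta^{d+2}},\qquad \varsigma=(1+k\eps)\,\delta^{-2d-4}\sqrt{\eps\log(1/\eps)} .
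\end{equation}
Note that $\eta\le\kappa^2$.

\subsection{Limit PDE}
The limit free energy is $F(\sigma)=\frac12\|\sigma-f\|^2+\tau\Ent(\sigma)\ge0$, for probability densities $\sigma$ on $\Omega$. Its gradient flow is the porous medium equation
\begin{equation}\label{eq:PME}
\partial_t\rho=\nabla\cdot(\rho\nabla\phi),\qquad \phi=\rho+\tau\log\rho-f,\qquad \partial_n\phi=0\ \text{ on }\partial\Omega,\qquad\rho_0=\rin .
\end{equation}
The entropy term in \eqref{eq:JMM} is $\Delta'=(1-e^{-2\alpha k\eps})\Ent(f)+e^{-2\alpha k\eps}\Ent(\rin)$.

\section{Main results}

\subsection{Global convergence of SGD}

\begin{theorem}\label{th:main}
Assume {\sf(A1)}--{\sf(A4)}. There are $C,c>0$ such that the following holds whenever $\tau>0$, $\kappa\le c$ and $\varsigma\le1$.
\begin{itemize}
\item[$(a)$] If $\nabla^2f\preceq-\alpha I$ with $\alpha>0$, then
\[
\E\Big[R_N(w^k)-R_N(w^0)e^{-2\alpha k\eps}-2\tau\Delta'\Big]_+\le C\big(\kappa^{1/100}+\varsigma^{1/2}\big).
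\]
\item[$(b)$] If $\min_\Omega f>0$, there is $\gamma>0$, depending only on $\Omega$, $\min f$ and $\max f$, such that
\[
\E\Big[R_N(w^k)-R_N(w^0)e^{-2\gamma k\eps}\Big]_+\le C\big(\tau+\kappa^{1/100}+\varsigma^{1/2}\big).
\]
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:main}. By Markov's inequality, part $(a)$ gives \eqref{eq:JMM} with probability $1-1/z$ and $\Delta=Cz(\kappa^{1/100}+\varsigma^{1/2})$.

\begin{remark}
The choice $\tau=\min(\delta,\delta^2\eta^{-1/2})$ gives $\kappa\le2(\delta+\eta^{1/2})$. So the error vanishes in the whole range $\delta\to0$, $N\delta^d\to\infty$, provided $\varsigma\to0$. To reach expected risk $O(a)$, one can take $\delta=\tau=a^{100}$, $N=\lceil\delta^{-d-2}\rceil$, $\eps=\delta^{4d+10}$ and $k\eps\asymp\log(1/a)$.
\end{remark}

\subsection{Convergence to the porous medium equation at the optimal rate}

\begin{theorem}\label{th:sharp}
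Assume {\sf(A1)}--{\sf(A4)}, with $\partial\Omega$, $f$ and $\rin$ of class $C^\infty$ and $\min_\Omega\rin>0$. Suppose that one of the following holds:
\begin{itemize}
\item[$(a)$] $\tau>0$, in which case the constants may depend on $\tau$;
\item[$(b)$] $\tau=0$, $\min f+\min(\rin-f)>0$, and the Fourier transform of $K$ satisfies $|\omega|\,|\nabla\hat K(\omega)|\le C|\hat K(\omega)|$.
\end{itemize}
Then \eqref{eq:PME} has a positive solution $\rho_t$, smooth for $t>0$, that converges exponentially to the minimizer of $F$. Whenever $\delta\le c$ and $\eta,\varsigma\le1$,
\begin{equation}\label{eq:sharp}
\E\big\|\hat f(\cdot\,;w^k)-\rho_{k\eps}\big\|^2\le C\Big(\delta+\frac1{N\delta^d}+\varsigma\Big),
\end{equation}
where $C$ does not depend on $k$.
\end{theorem}

The proof is in Appendix \ref{app:sharp}. Concavity is not assumed. If $f$ is $\alpha$-strongly concave, the decay of $F(\rho_t)$ from \cite{CJMTU} turns \eqref{eq:sharp} into
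\[
\big(\E R_N(w^k)\big)^{1/2}\le\big(\|\rin-f\|^2e^{-2\alpha k\eps}+2\tau\Delta'\big)^{1/2}+C(\delta+\eta+\varsigma)^{1/2}.
\]

\begin{remark}
For uniform initialization, the condition on $f$ in $(b)$ reads $\max f-\min f<1$. The condition on $K$ holds for truncated Mat\'ern kernels $K\propto(\varphi*\varphi)\,G_s$. Here $\varphi$ is a radial mollifier, and $\hat G_s(\omega)=(1+|\omega|^2)^{-s/2}$ with $s>d+2$. Indeed $\hat K\propto\hat\varphi^2*\hat G_s$, so $\hat K\asymp(1+|\omega|)^{-s}$ and $|\nabla\hat K|\le C(1+|\omega|)^{-s-1}$.
\end{remark}

\subsection{Lower bounds}

\begin{proposition}\label{pr:lower}
Assume {\sf(A1)}--{\sf(A4)} and $\delta\le c$.
\begin{itemize}
\item[$(a)$] Every $w\in D^N$ satisfies $R_N(w)^{1/2}\ge\|K\|\,\eta^{1/2}-\|f\|$.
\item[$(b)$] $\E\|\hat f(\cdot\,;w^0)-\rin\|^2\ge\|K\|^2\eta-C/N$.
\item[$(c)$] If $0<c_1\le g\le c_2$ on $\Omega$, then $\|\hat f(\cdot\,;w)-g\|^2\ge c'\delta$ for every $w\in D^N$, where $c'>0$ depends only on $c_1,c_2,\Omega,K$.
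\end{itemize}
\end{proposition}

Thus no algorithm reaches small risk unless $N\gtrsim\delta^{-d}$. In \eqref{eq:sharp}, the term $\delta$ is attained at every step, and the term $\eta$ is attained at $k=0$.

\section{Discussion}

The ideal statement is \eqref{eq:sharp} for all $\tau\in[0,1]$, with a constant independent of $\tau$, under {\sf(A1)}--{\sf(A4)} alone. We have not proved it. Theorem \ref{th:main} has that generality for $\tau\gg\delta^2$, but we do not expect its exponent to be sharp. Theorem \ref{th:sharp} has the right order, but it needs nondegenerate data. In particular, the case $\tau=0$ remains open for general kernels. The obstacle is that the projection collapses volume, so that without noise the entropy of the joint law becomes infinite. We have not optimized the condition on $\eps$, nor tracked the dependence of the constants on $d$.

The boundary is also the reason why we use no estimate from \cite{JMM}. Lemma E.5 there asserts that the mean-field predictor is bounded in $L^2(0,T;H^1(\Omega))$, uniformly in $\delta$. The predictor vanishes on $\partial\Omega$, so such a bound would give the limit a zero trace. But for $\tau>0$ the limit is positive on $\partial\Omega$. Lemma \ref{le:stein} below is an interior substitute.

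\appendix

\section{Reduction to a reflected diffusion}\label{app:red}

For $w\in D^N$, put
\[
\hrho=\frac1N\sum_i\delta_{w_i},\qquad \mu=K^\delta*\hrho=\hat f(\cdot\,;w),\qquad \cE=\tfrac12\|\mu-f\|^2,\qquad b=-\nabla K^\delta*(\mu-f).
\]
Note that $\|\mu\|\ge1$ and that $\mu$ vanishes on $\partial\Omega$. On $(\R^d)^N$ we use the product $\langle u,v\rangle_N=N^{-1}\sum_iu_i\cdot v_i$, with norm $|\cdot|_N$ and gradient $\grad=N\nabla$. The vector $b(w)$ with entries $b_i=b(w_i)$ equals $-\grad\cE$.

For a measure $m\ge0$, let $m^\sharp(y)=\delta^{-d}m(B(y;2c_0\delta))$. Since $K$ is bounded below on some ball, there are finitely many points $z_j$, depending only on $K$, such that
\begin{equation}\label{eq:dom}
m^\sharp\le C\sum_j(K^\delta*m)(\cdot+\delta z_j),\qquad\text{and so}\qquad \int m^\sharp\,\de m\le C\|m^\sharp\|^2\le C\|K^\delta*m\|^2 .
\end{equation}
In particular $\delta|\nabla\mu|\le C\hrho^\sharp$ and $\|\hrho^\sharp\|\le C\|\mu\|$. For a Lipschitz field $\xi$, writing $\xi(x)=\xi(y)+(\xi(x)-\xi(y))$ inside the convolution gives
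\begin{equation}\label{eq:force}
\int\xi\cdot b\,\de\hrho=\frac12\int\mu^2\,\nabla\cdot\xi+\int\xi\cdot(K^\delta*\nabla f)\,\de\hrho-\cS(\xi),
\end{equation}
where
\[
\cS(\xi)=\iint(\xi(x)-\xi(y))\cdot\nabla\mu(y)\,K^\delta(x-y)\,\hrho(\de x)\,\de y .
\]
From now on $k$ is fixed, $T=k\eps$, $\delta\le c$ and $\eta,\varsigma\le1$.

\begin{lemma}\label{le:shadow}
There is a process in $D^N$, with $X_0=w^0$ and normal reflection term $\Phi$, that solves
\[
\de X_t=(b(X_t)+u_t)\,\de t+\sqrt{2\tau}\,\de B_t+\de\Phi_t
\]
for a bounded adapted $u$, and satisfies $\E\int_0^T|u_t|_N^2\,\de t+\E\|\hat f(\cdot\,;X_T)-\hat f(\cdot\,;w^k)\|^2\le C\varsigma$.
\end{lemma}

\begin{proof}
Let $L=C\delta^{-d-2}$ bound $|b_i|$ and the Lipschitz constant of $b$ in $|\cdot|_N$. Realize the Gaussian vectors in \eqref{eq:SGD} as increments of $B$. On $[n\eps,(n+1)\eps)$ set $u_t=2L(w^n-X_t)$. The reflected equation is well posed by \cite[Theorem 4.1]{Tan}.

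Let $\hat b^n$ be the stochastic drift in \eqref{eq:SGD}. Its conditional mean is $b(w^n)$, and $\E|\hat b^n|_N^2\le C\delta^{-3d-2}$. On the same time interval put
\[
Y_t=w^n+e_t,\qquad e_t=(t-n\eps)\hat b^n+\sqrt{2\tau}(B_t-B_{n\eps}).
\]
Since $\mathsf P$ is a contraction, $|X-w^{n+1}|_N\le|X-Y|_N$ at the end of the interval. The process $X-Y$ has finite variation, and $\frac12\de|X-Y|_N^2$ is the sum of three terms.

First,
\[
\langle X-Y,\,b(X)-b(w^n)+u\rangle_N\le-\tfrac L2|X-w^n|_N^2+\tfrac92L|e|_N^2 .
\]
Second, $\E\langle X-Y,b(w^n)-\hat b^n\rangle_N\le C\eps\delta^{-3d-2}$, because $X_t$ and $B$ are independent of the new sample. Third, convexity of $D$ gives $(X_i-Y_i)\cdot\de\Phi_i\le|e_i|\,\de|\Phi_i|$.

To bound the third term, apply It\^o's formula to $|X_i|^2$. The inward normal satisfies $x\cdot n(x)\le-c$ on $\partial D$. Hence $\E|\Phi_i|_T\le C(1+T)L$, and each one-step increment of $|\Phi_i|$ has $L^2$ norm at most $C$. Since $\varsigma\le1$, we have $\eps\le\delta^{4d+8}$, so the supremum of $|e_i|$ over one step is subgaussian at scale $C\sqrt\eps$. Its excess over $C\sqrt{\eps\log(1/\eps)}$ therefore has $L^2$ norm at most $\eps^2$. Summing over the steps,
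\[
\E|X_T-w^k|_N^2+L\,\E\int_0^T|X_t-w^{\lfloor t/\eps\rfloor}|_N^2\,\de t\le C(1+T)L\sqrt{\eps\log(1/\eps)} .
\]
Multiply by $L$ and use $\|\nabla K^\delta\|^2\le CL$.
\end{proof}

Let $p_t$ be the law of $X_t$, and define
\[
\cF_t=\E\,\cE(X_t)+\frac\tau N\Ent(p_t)\ge0 ,
\]
omitting the second term if $\tau=0$. Below, $\hrho$, $\mu$ and $b$ are evaluated at $X_t$.

\begin{lemma}\label{le:id}
There is a random vector $V=V_t$ such that, for almost every $t$,
\begin{align}
\dot\cF_t&=-\E\langle V,V+u\rangle_N,\label{eq:idF}\\
\tfrac{\de}{\de t}\E\,G(t,X_t)&=\E\big[\partial_tG+\langle\grad G,V+u\rangle_N\big],\label{eq:idG}\\
\E\langle V,\xi\rangle_N&=\E\Big[\langle b,\xi\rangle_N+\frac\tau N\sum_i\nabla_{w_i}\cdot\xi_i\Big].\label{eq:idV}
\end{align}
Here $G$ is Lipschitz ($C^1$ if $\tau=0$). The field $\xi=\xi(w)$ is Lipschitz, with $\xi_i$ tangent to $\partial D$ when $w_i\in\partial D$.
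\end{lemma}

\begin{proof}
Let $\tau>0$. The drift and $p_0$ are bounded, so Girsanov's theorem relative to reflected Brownian motion bounds $p_t$ in $L^2$. Duhamel's formula for the Neumann heat semigroup then identifies $p$ with the variational solution, in $L^2(0,T;H^1(D^N))$, of the no-flux Fokker--Planck equation with drift $b+\E[u_t|X_t]$. Set $V_i=b_i-\tau\nabla_{w_i}\log p_t$. Testing the equation with $G$ gives \eqref{eq:idG}. Testing it with $\cE+(\tau/N)\log(p+a)$ and letting $a\downarrow0$ gives \eqref{eq:idF}. Identity \eqref{eq:idV} is an integration by parts.

If $\tau=0$, the path $X$ is Lipschitz, and we set $V=\dot X-u$. Then $V_i-b_i$ vanishes in the interior and is normal on $\partial D$, where $\dot X_i$ is tangent for almost every $t$. All three identities follow.
\end{proof}

Write $\cI=\cI_t=\E|V_t|_N^2$. At time zero we have $\|\E\mu-\rin\|_1\le C\delta$, the function $\E\mu$ is bounded, and $\E\|\mu-\E\mu\|^2\le C\eta$. Therefore
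\begin{equation}\label{eq:init}
\E\|\hat f(\cdot\,;w^0)-\rin\|^2\le C(\delta+\eta),\qquad\cF_0\le F(\rin)+C(\delta+\eta).
\end{equation}
By \eqref{eq:idF}, $\dot\cF\le-\frac12\cI+\frac12\E|u|_N^2$. Hence
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\E\|\mu\|^2+\int_0^T\cI_t\,\de t\le C,\qquad \cF_t\le\cF_{t'}+C\varsigma\quad(t'\le t\le T).
\end{equation}

\begin{lemma}\label{le:cond}
Let $\tau>0$. Let $\brho$ be the average over $i$ of the conditional densities of $X_{t,i}$ given $X_{t,1},\dots,X_{t,i-1}$. For every probability density $\sigma$ on $\Omega$ and every kernel $\mathsf k$,
\[
\E\,H(\brho|\sigma)\le\frac1NH(p_t|\sigma^{\otimes N}),\qquad \E\Big\|\int\mathsf k(\cdot,x)\,(\hrho-\brho)(\de x)\Big\|^2\le\frac1N\sup_x\|\mathsf k(\cdot,x)\|^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from the chain rule and convexity. The second is the orthogonality of martingale increments in $L^2$.
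\end{proof}

\section{Global convergence: Proof of Theorem \ref{th:main}}\label{app:main}

Fix the scales
\[
\theta=\kappa^{1/48},\qquad s=\theta^3,\qquad \ell=\theta^{16},\qquad h=\theta^{20}.
\]
Then $\delta\le\kappa\ll\sqrt\kappa\ll h\ll\ell\ll s\ll1$.

Let $|x|_\Omega$ be the Minkowski gauge of $\Omega$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Define
\[
\chi(x)=\vartheta\big((1-|x|_\Omega)/\ell\big),\qquad\chi_1(x)=\vartheta\big(3(1-|x|_\Omega)/\ell\big).
\]
Both functions are supported in the interior of $D$, and their derivatives of order $j\le2$ are $O(\ell^{-j})$. Moreover $\chi_1=1$ within distance $c\ell$ of the support of $\chi$. Let $\varphi_h$ be a smooth radial mollifier supported in $B(0;h)$. Put
\[
\cD=\int\chi_1^2|b|^2\,\de\hrho,\qquad\Sigma=\delta\,\|\mu\|\,\|\chi_1\nabla\mu\|\le C\|\mu\|^2 .
\]
If $\xi$ vanishes outside the support of $\chi$, then
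\begin{equation}\label{eq:S}
|\cS(\xi)|\le C\,\Sigma\,\|\nabla\xi\|_\infty .
\end{equation}

\subsection{Interior estimates}

\begin{lemma}\label{le:stein}
$\E\sqrt{\cD}\le C\ell^{-1}(1+\cI)$ and $\E\Sigma\le C\sqrt\kappa\,(1+\cI)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:idV} to $\xi_i=\chi_1^2(w_i)b_i$. The left side is at most $\cI+\frac14\E\cD$. A neuron exerts no force on itself, so
\[
\nabla_{w_i}\cdot b_i=-(\Delta K^\delta*\mu)(w_i)+(K^\delta*\Delta f)(w_i)-N^{-1}\|\nabla K^\delta\|^2 .
\]
For $|x-y|\le c_0\delta$ we have $|\chi_1^2(x)-\chi_1^2(y)|\le C\delta\chi_1(y)/\ell+C\delta^2/\ell^2$. With \eqref{eq:dom}, this gives
\begin{align*}
-\int\chi_1^2\,\Delta K^\delta*\mu\,\de\hrho&=\int\nabla K^\delta*(\chi_1^2\hrho)\cdot\nabla\mu\\
&\ge\|\chi_1\nabla\mu\|^2-C\int\Big(\frac{\chi_1}\ell+\frac\delta{\ell^2}\Big)\hrho^\sharp|\nabla\mu|\ \ge\ \frac12\|\chi_1\nabla\mu\|^2-\frac{C\|\mu\|^2}{\ell^2}.
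\end{align*}
Also $\tau|\int\nabla\chi_1^2\cdot b\,\de\hrho|\le\frac14\cD+C\tau^2/\ell^2$. Using \eqref{eq:apriori}, we obtain
\[
\E\big[\cD+\tau\|\chi_1\nabla\mu\|^2\big]\le C\big(\cI+\tau\ell^{-2}+\tau\eta\delta^{-2}\big).
\]
Both claims follow by Cauchy--Schwarz, since $\tau\eta\delta^{-2}$, $\delta^2/\tau$, $\delta^2/\ell^2$ and $\eta$ are all at most $\kappa$.
\end{proof}

Lemma \ref{le:stein} excludes oscillations at scale $\delta$. The next lemma excludes them at all scales up to $h$.

\begin{lemma}\label{le:const}
Let $m=\varphi_h*(\chi\mu)$ and $\cH=\|\chi\mu\|^2-\|m\|^2\ge0$. Then
\[
\E\cH\le C\big(h/\ell+\sqrt\kappa\log(1/\kappa)\big)(1+\cI).
\]
\end{lemma}

\begin{proof}
Let $P=\chi^2\mu^2/2$ and $P_h=\varphi_h*P$. Apply \eqref{eq:force} and \eqref{eq:S} to $\chi^2\xi$. For every test field $\xi$, this gives
\[
\Big|\int P\,\nabla\cdot\xi\Big|\le A\|\xi\|_\infty+C\Sigma\|\nabla\xi\|_\infty,\qquad A=C\big(\sqrt\cD+\|\mu\|^2/\ell\big).
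\]
By Hahn--Banach, $\nabla P=J+\nabla\cdot S$ for measures $J$ and $S$ of total variation at most $A$ and $C\Sigma$. After mollifying at a scale that tends to zero, we may assume that they are smooth. In particular
\[
h\|\nabla P_h\|_1\le hA+C\Sigma .
\]
Next, $P-P_h=U_1+U_2$, where
\[
U_1=\Delta^{-1}\nabla\cdot(J-\varphi_h*J),\qquad U_2=\Delta^{-1}\nabla\cdot\nabla\cdot(S-\varphi_h*S).
\]
By Newton's theorem, the kernel that maps $J$ to $U_1$ is supported in $B(0;h)$ and has $L^1$ norm $Ch$. So $\|U_1\|_1\le ChA$. The weak type $(1,1)$ inequality for second-order Riesz transforms \cite[Chapter II]{Ste} gives $|\{|U_2|>a\}|\le C\Sigma/a$ for all $a>0$.

Since $P\ge0$, the negative part of $P-P_h$ is supported in $\Omega$ and bounded by $\|P_h\|_\infty\le Ch^{-d}\|\mu\|^2$. Since also $\int(P-P_h)=0$,
\begin{align*}
\tfrac12\|P-P_h\|_1&\le\|U_1\|_1+\int_\Omega\min\big(|U_2|,Ch^{-d}\|\mu\|^2\big)\\
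&\le ChA+\kappa\|\mu\|^2+C\Sigma\log(1/\kappa).
\end{align*}
Finally, $\cH$ is the integral of a local variance, so
\[
\cH\le\iint\varphi_h(x-y)\Big(\sqrt{2P(y)}-\sqrt{2P_h(x)}\Big)^2\de y\,\de x\le2\|P-P_h\|_1+2h\|\nabla P_h\|_1 .
\]
Take expectations and use Lemma \ref{le:stein}.
\end{proof}

\subsection{Test fields that depend on the weights}

For a bounded field $\zeta$ on $\Omega$, define
\[
\xi_\zeta=\chi^2\,(\varphi_h*\zeta),\qquad\Lambda(\zeta)=\int\big(\xi_\zeta\cdot b+\tau\nabla\cdot\xi_\zeta\big)\,\de\hrho,\qquad n_h=\varphi_h*(\chi^2\hrho).
\]
With $M=\operatorname{diam}(\Omega)/s$, let
\[
Q=\sup_{|\zeta|\le M}\Big\{2\Lambda(\zeta)-\int|\zeta|^2n_h\Big\}.
\]

\begin{lemma}\label{le:Q}
$\E Q\le\cI+C\sqrt\kappa/s$.
\end{lemma}

\begin{proof}
We have $\Lambda(\zeta)=\int\zeta\cdot J_h$, where
\[
J_h(y)=\frac1N\sum_j\Big[\chi^2(w_j)\varphi_h(y-w_j)b_j+\tau\nabla_{w_j}\big(\chi^2(w_j)\varphi_h(y-w_j)\big)\Big].
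\]
Let $\beta=s\sqrt\kappa$, and let $\zeta^*(y)$ be the projection of $J_h(y)/(n_h(y)+\beta)$ onto $B(0;M)$. It maximizes $2\zeta\cdot J_h-|\zeta|^2(n_h+\beta)$ pointwise. Hence
\[
Q\le2\Lambda(\zeta^*)-\int|\zeta^*|^2n_h+\beta M^2 .
\]
Both $\delta^{-1}|b_i|$ and $\sum_j|\partial_{w_i}b_j|$ are at most $C\delta^{-2}(1+\hrho^\sharp(w_i))$. As $h\ge\delta$ and $M\le1/\delta$, it follows that
\[
|\partial_{w_i}\zeta^*(y)|\le\frac{|\partial_{w_i}J_h|+M|\partial_{w_i}n_h|}{\beta}\le\frac{C(1+\hrho^\sharp(w_i))}{\beta N\delta^{d+2}} .
\]
Take $\xi_i=\xi_{\zeta^*}(w_i)$ in \eqref{eq:idV}. By the last display, \eqref{eq:dom} and \eqref{eq:apriori}, the dependence of $\zeta^*$ on $w_i$ contributes at most $C\kappa/\beta$. By Jensen's inequality, $|\xi|_N^2\le\int|\zeta^*|^2n_h$. Therefore
\[
\cI\ge\E\big[2\langle V,\xi\rangle_N-|\xi|_N^2\big]\ge\E Q-\beta M^2-C\kappa/\beta .\qedhere
\]
\end{proof}

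\subsection{The Moreau envelope}

Define
\[
G(w)=\min_\sigma\Big\{F(\sigma)+\frac1{2s}W_2^2(\hrho,\sigma)\Big\}.
\]
The functional $F$ is $(-C)$-convex along generalized geodesics, and $\alpha$-convex in case $(a)$ \cite[Propositions 9.3.2 and 9.3.9]{AGS}. By \cite[Lemma 9.2.7 and Theorem 4.1.2]{AGS}, the minimizer $\sigma=\sigma(w)$ is unique, and every density $\nu$ on $\Omega$ satisfies
\begin{equation}\label{eq:VI}
F(\nu)-F(\sigma)\ge\frac{W_2^2(\hrho,\sigma)+W_2^2(\nu,\sigma)-W_2^2(\hrho,\nu)}{2s}-CW_2^2(\nu,\sigma).
\end{equation}
Put $q=W_2(\hrho,\sigma)/s$, so that $G=F(\sigma)+sq^2/2$. By the triangle inequality, $G$ is Lipschitz with $|\grad G|_N\le q$. The metric slope of $F$ satisfies $|\partial F|(\sigma)\le q$ \cite[Lemma 3.1.3]{AGS}.

The next lemma is the main step of the proof.

\begin{lemma}\label{le:slope}
$\E q^2\le\cI+C\theta(1+\cI)$.
\end{lemma}

\begin{proof}
Let $\nu=m+(1-\int m)$, which is a probability density on $\Omega$. Let $m_2=\varphi_h*(\chi^2\mu)$, so that $m_2\le m\le\nu$. The set $\Omega\cap\{\chi<1\}$ has volume $O(\ell)$. Hence
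\begin{equation}\label{eq:nu}
\|\nu-m_2\|_1+W_2^2(\hrho,\nu)+\big(\|\nu\|^2-\|m\|^2\big)\le C\sqrt\ell\,\|\mu\| .
\end{equation}
Let $\sT$ be the optimal map from $\nu$ to $\sigma$. We choose it as the gradient of a convex function on $\R^d$, with values in $\Omega$. Put $a=1-3\ell$ and
\[
\zeta=\frac{a\sT-\mathrm{id}}s,\qquad\xi=s\,\xi_\zeta=\chi^2\,(a\,\varphi_h*\sT-\mathrm{id}).
\]
Then $|\zeta|\le M$ on $\Omega$, and $\|\nabla^j\xi\|_\infty\le Ch^{-j}$ for $j\le2$. Use \eqref{eq:force} and \eqref{eq:S}, and replace $\hrho$ by $\mu$ in the linear terms. This gives
\begin{equation}\label{eq:Lam}
s\Lambda(\zeta)\ge\int\Big(\frac{\mu^2}2+\tau\mu\Big)\nabla\cdot\xi+\int\mu\,\nabla f\cdot\xi-\frac{C\Sigma}h-\frac{C\delta}{h^2}.
\end{equation}

\emph{The cutoff has a favorable sign.} Where $\nabla\chi(x)\ne0$, we have $|x|_\Omega\ge a\ge|a\,\varphi_h*\sT(x)|_\Omega$. By convexity of the gauge, $\nabla\chi\cdot(a\,\varphi_h*\sT-\mathrm{id})\ge0$. We may therefore drop the term in which the derivative falls on $\chi$. Moreover, $\nabla\cdot\sT$ is a nonnegative measure with absolutely continuous part $\tr\nabla\sT$. Also $P_h\ge m^2/2$, and $\int(P_h-m^2/2)=\cH/2$. So the first integral in \eqref{eq:Lam} is at least
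\[
\int(P_h+\tau m_2)(a\tr\nabla\sT-d)\ge\int\Big(\frac{m^2}2+\tau m_2\Big)\log\det\nabla\sT-C\cH-C\ell\|\mu\|^2 .
\]
Here we used $\tr(a\nabla\sT)-d\ge\log\det\nabla\sT+d\log a$.

\emph{The quadratic and entropy terms.} By \cite{McC}, $\det\nabla\sT=\nu/\sigma(\sT)$ holds $\nu$-almost everywhere. Since $\log x\ge1-1/x$ and $m\le\nu$,
\[
\int m^2\log\det\nabla\sT\ge\|m\|^2-\int\nu\,\sigma(\sT)=\|m\|^2-\|\sigma\|^2 .
\]
As $\sT$ is bounded, $\int_\Omega\tr\nabla\sT\le C$. So $\log^+\det\nabla\sT$ is bounded in $L^4(\Omega)$. By interpolation and \eqref{eq:nu}, $\|\nu-m_2\|_{4/3}\le C\ell^{1/4}\|\mu\|$. Hence
\[
\int m_2\log\det\nabla\sT\ge\Ent(\nu)-\Ent(\sigma)-C\ell^{1/4}\|\mu\| .
\]

\emph{The drift term.} By \eqref{eq:nu}, the second integral in \eqref{eq:Lam} equals $\int\nu\,\nabla f\cdot(\sT-\mathrm{id})+O(\sqrt\ell\|\mu\|)$. By Taylor's formula,
\[
\int\nu\,\nabla f\cdot(\sT-\mathrm{id})\ge\int f(\sigma-\nu)-CW_2^2(\nu,\sigma).
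\]

Altogether, with $\cR=\cH+\Sigma/h+\delta/h^2+\ell^{1/4}\|\mu\|^2$,
\[
s\Lambda(\zeta)\ge F(\nu)-F(\sigma)-CW_2^2(\nu,\sigma)-C\cR .
\]
Since $\|n_h-m_2\|_1\le C\delta/h$, we also have
\[
s^2\int|\zeta|^2n_h\le W_2^2(\nu,\sigma)+C(\ell+\delta/h).
\]
Insert these two bounds and \eqref{eq:VI} in the definition of $Q$. The terms $W_2^2(\nu,\sigma)/s^2$ cancel. Using $W_2^2(\nu,\sigma)\le2s^2q^2+2W_2^2(\hrho,\nu)$ and \eqref{eq:nu} for what remains, we get
\[
(1-Cs)q^2\le Q+\frac{C\cR}s+\frac{C(\sqrt\ell\|\mu\|+\delta/h)}{s^2}.
\]
Take expectations and apply Lemmas \ref{le:stein}--\ref{le:Q}. The largest errors are $h/(\ell s)$, $\sqrt\kappa/(hs)$ and $\ell^{1/4}/s$, each of which equals $\theta$.
\end{proof}

\begin{lemma}\label{le:PL}
We have $q^2\ge2\gamma(F(\sigma)-F_\infty)$. In case $(a)$ this holds with $\gamma=\alpha$ and $F_\infty=\min F$. In case $(b)$ it holds with $\gamma=\gamma(\Omega,\min f,\max f)>0$ and $F_\infty=C\tau\ge\min F$.
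\end{lemma}

\begin{proof}
In case $(a)$, use $|\partial F|^2\ge2\alpha(F-\min F)$, which holds for $\alpha$-convex functionals \cite[Lemma 2.4.13]{AGS}.

In case $(b)$, let $\phi=\sigma+\tau\log\sigma-f$. By \cite[Theorem 10.4.13]{AGS}, $\sigma^2/2+\tau\sigma$ is locally Sobolev and $\int\sigma|\nabla\phi|^2\le q^2$. Put $a=\frac12\min f$ and $\psi=\max(\phi,-a)$. Where $\phi>-a$ we have $\sigma\ge a$. So $\|\nabla\psi\|^2\le q^2/a$, and Poincar\'e's inequality gives
\[
\int(\sigma-f)\psi\le Cq\,\|\sigma-f\| .
\]
We claim that $(\sigma-f)\psi\ge c(\sigma-f)^2-C\tau$ pointwise. If $\phi>-a$, this follows from $(\sigma-f)\log\sigma\ge(\sigma-f)\log f$. If $\phi\le-a$ and $\sigma\le f$, it follows from $f-\sigma\le\max f$. If $\phi\le-a$ and $\sigma>f$, then $\sigma-f\le-\tau\log f\le C\tau$, and the claim holds again.

Hence $\|\sigma-f\|^2\le C(q^2+\tau)$. Since $\Ent(\sigma)\le\|\sigma\|^2$, we conclude that $F(\sigma)\le C(q^2+\tau)$.
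\end{proof}

\subsection{Conclusion of the proof}

Let $Z_t=\cF_t-\E G(X_t)$ be the gap between the free energy and the envelope. Put
\[
g(t)=F_\infty+(F(\rin)-F_\infty)e^{-2\gamma t}.
\]

\emph{Step 1: the initial time.} Let $\rho'=(1-\theta)\rin+\theta$ and $\phi'=\rho'+\tau\log\rho'-f$. The Lipschitz constant of $\phi'$ is at most $C/\theta$. By convexity, $F(\sigma)\ge F(\rho')+\int\phi'(\sigma-\rho')$. Hence
\[
G\ge F(\rho')+\int\phi'\,\de(\hrho-\rho')-Cs/\theta^2 .
\]
Taking expectations at time zero,
\[
\E G(X_0)\ge F(\rin)-\tfrac12\|\rin-\rho'\|^2-\tau H(\rin|\rho')-C\theta\ge F(\rin)-C\theta .
\]
By \eqref{eq:init}, $Z_0\le C\theta$. Using $\rin$ as a competitor in the definition of $G$, we also get $\E[G(X_0)-g(0)]_+\le C\sqrt\kappa/s\le C\theta$.

\emph{Step 2: the gap is almost nonnegative.} Let $Y=\cE(X_t)+\tau\Ent(\brho)\ge\cE(X_t)$. By Lemma \ref{le:cond}, $\E Y\le\cF_t$ and $\E\|\mu-K^\delta*\brho\|^2\le C\eta$. Use $K^\delta*\brho$ as a competitor in the definition of $G$, and recall that convolution decreases $\Ent$. This gives
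\begin{equation}\label{eq:GY}
G\le Y+\cR',\qquad\cR'\ge0,\qquad\E\cR'\le C\sqrt\kappa/s\le C\theta .
\end{equation}
Consequently $0\le\E[Y-G]_+\le Z_t+C\theta$.

\emph{Step 3: the gap hardly grows.} Write $\Gamma=\grad G(X_t)$. By Lemmas \ref{le:id} and \ref{le:slope},
\begin{align*}
\dot Z&=-\tfrac12\E|V+\Gamma|_N^2-\tfrac12\big(\cI-\E|\Gamma|_N^2\big)-\E\langle V+\Gamma,u\rangle_N\\
&\le-\tfrac14\E|V+\Gamma|_N^2-\tfrac12\E\big(q^2-|\Gamma|_N^2\big)+\E|u|_N^2+C\theta(1+\cI).
\end{align*}
Let $T_0=\min(T,\gamma^{-1}\log(1/\theta))$ and $\omega=\theta\log(1/\theta)+\varsigma$. Integrate, and use Steps 1 and 2 with \eqref{eq:apriori}. For $t\le T_0$,
\begin{equation}\label{eq:gap}
\E[Y-G]_++\int_0^t\E\Big[|V+\Gamma|_N^2+q^2-|\Gamma|_N^2\Big]\le C\omega .
\end{equation}

\emph{Step 4: the envelope decays.} On the event $\{G>g\}$, Lemma \ref{le:PL} gives $q^2\ge-\dot g-\gamma sq^2$. By \eqref{eq:idG},
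\begin{align*}
\frac{\de}{\de t}\E[G-g]_+&=\E\,\mathbf 1_{\{G>g\}}\big(\langle\Gamma,V+u\rangle_N-\dot g\big)\\
&\le\E\Big[\gamma sq^2+\big(q^2-|\Gamma|_N^2\big)+q\,|V+\Gamma+u|_N\Big].
\end{align*}
Lemma \ref{le:slope} and \eqref{eq:apriori} give $\int_0^{T_0}\E q^2\le C$. By \eqref{eq:gap} and Cauchy--Schwarz, $\E[G-g]_+\le C\sqrt\omega$ for $t\le T_0$. Using \eqref{eq:gap} once more, $\E[Y-g]_+\le C\sqrt\omega$ for $t\le T_0$.

\emph{Step 5: later times.} Suppose that $T>T_0$. By \eqref{eq:apriori} and Steps 3 and 4,
\[
\cF_T\le\cF_{T_0}+C\varsigma\le F_\infty+C\sqrt\omega .
\]
By \eqref{eq:GY}, $Y+\cR'\ge\min F$. Also $g\ge\min F$. Hence, in all cases,
\[
\E[\cE(X_T)-g(T)]_+\le F_\infty-\min F+C\sqrt\omega .
\]

Lemma \ref{le:shadow} gives $\E|R_N(w^k)-2\cE(X_T)|\le C\sqrt\varsigma$. By \eqref{eq:init}, $\E\big|R_N(w^0)-\|\rin-f\|^2\big|\le C\sqrt\kappa$. In case $(a)$, the bound $\min F\le F(f)=\tau\Ent(f)$ yields
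\[
2g(T)\le\|\rin-f\|^2e^{-2\alpha T}+2\tau\Delta' .
\]
In case $(b)$, we have $2g(T)\le\|\rin-f\|^2e^{-2\gamma T}+C\tau$ and $F_\infty-\min F\le C\tau$. Since $\sqrt\omega\le C(\kappa^{1/100}+\varsigma^{1/2})$, the theorem follows.\qed

\section{The optimal rate: Proof of Theorem \ref{th:sharp}}\label{app:sharp}

\begin{lemma}\label{le:reg}
Under the assumptions of Theorem \ref{th:sharp}, equation \eqref{eq:PME} has a solution with $c\le\rho_t\le C$, $\|\nabla\phi_t\|_\infty\le C$, $F(\rho_t)-\min F\le Ce^{-ct}$, and
\[
A_t:=\|\nabla\phi_t\|_{C^{1,1/2}(\Omega)}\le Ct^{-3/4}e^{-ct}.
\]
\end{lemma}

\begin{proof}
The density $\rho$ is a smooth increasing function of $\phi+f$, and \eqref{eq:PME} is equivalent to
\begin{equation}\label{eq:phi}
\partial_t\phi=(\rho+\tau)\Delta\phi+\nabla(\phi+f)\cdot\nabla\phi,\qquad\partial_n\phi=0 .
\end{equation}
The maximum principle keeps $\phi$ between the extreme values of $\phi_0$. In both cases of the theorem this gives $c\le\rho\le C$, so the equation is uniformly parabolic. Classical theory \cite[Chapter V]{LSU}, \cite[Chapter XIII]{Lie} then gives global solutions for compatible data. For bounded solutions, it also gives derivative estimates that hold up to the boundary at positive times.

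The datum $\phi_0$ need not be compatible. For small $a>0$, choose a smooth $\phi^a$ with $\partial_n\phi^a=0$ and
\[
|\phi^a-\phi_0|\le Ca,\qquad|\nabla\phi^a|\le C,\qquad|\nabla^2\phi^a|\le C/a .
\]
We construct $\phi$ as a limit of the solutions with these data. The barriers $\phi^a\pm C(a+t/a)$, with $a\asymp\sqrt t$, give $|\phi_t-\phi_0|\le C\sqrt t$. Apply the derivative estimates to the bounded function $t^{-1/2}\big(\phi_{tt'}(x_0+\sqrt t\,y)-\phi_0(x_0)\big)$ of $(t',y)$ when $t$ is small, and to $\phi$ itself otherwise. We obtain
\[
\|\nabla^j\phi_t\|_\infty\le C(1+t^{(1-j)/2}),\qquad1\le j\le4 .
\]
By interpolation, $A_t\le Ct^{-3/4}$ for $t\le1$.

Let $\rho_*$ minimize $F$. By strong convexity and Poincar\'e's inequality,
\[
F(\rho)-F(\rho_*)\le\int\phi(\rho-\rho_*)-\tfrac12\|\rho-\rho_*\|^2\le C\int\rho|\nabla\phi|^2=-C\frac{\de}{\de t}F(\rho).
\]
So $F(\rho_t)-\min F$ and $\int_t^\infty\|\nabla\phi\|^2$ decay exponentially. Interpolating with the uniform derivative bounds for $t\ge1$ gives the decay of $A_t$.
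\end{proof}

Define the modulated free energy
\[
\cM_t=\cF_t-F(\rho_t)-\E\int\phi_t(\mu-\rho_t).
\]
Write $E=\E\|\mu-\rho_t\|^2$. Put $H=N^{-1}H(p_t|\rho_t^{\otimes N})$ in case $(a)$, and $H=0$ in case $(b)$. Since $\log\rho_t$ is uniformly Lipschitz on $\Omega$, and by \eqref{eq:init},
\begin{equation}\label{eq:M}
\cM_t=\tfrac12E+\tau H+O(\delta),\qquad\cM_0\le C(\delta+\eta).
\end{equation}

\emph{Step 1: differentiation.} Let $\xi(x)=\nabla\phi_t(x/\lambda)$ on $D$. This field is tangent to $\partial D$. Extend it to $\R^d$ with $\|\xi\|_{C^{1,1/2}}\le CA$, where $A=A_t$. On $\Omega$,
\[
|\xi-\nabla\phi|\le C\delta A,\qquad|\nabla\cdot\xi-\Delta\phi|\le C\sqrt\delta A .
\]
Let $\xi'=K^\delta*\nabla\phi$. On $D$ the difference $\xi-\xi'$ is bounded both by $C$ and by $C\delta A$. We evaluate $\xi$ and $\xi'$ at the neurons and apply Lemma \ref{le:id}:
\begin{align*}
\dot\cM&=-\E\langle V+\xi',V+u\rangle_N-\E\int\partial_t\phi\,(\mu-\rho)\\
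&\le\E\langle V+\xi',\xi\rangle_N-\E\int\partial_t\phi\,(\mu-\rho)+\tfrac12\E|u|_N^2+C\delta A .
\end{align*}
By \eqref{eq:idV} and \eqref{eq:force},
\[
\E\langle V+\xi',\xi\rangle_N=\E\int\Big[\Big(\frac{\mu^2}2+\tau\mu\Big)\Delta\phi+\mu\,\nabla(\phi+f)\cdot\nabla\phi\Big]+I_1+I_2+I_3+O(\delta A),
\]
where
\[
I_1=\E\int\Big(\frac{\mu^2}2+\tau\mu\Big)(\nabla\cdot\xi-\Delta\phi),\quad I_2=\tau\,\E\int\nabla\cdot\xi\,\de(\hrho-\mu),\quad I_3=-\E\,\cS(\xi).
\]
Now insert \eqref{eq:phi}, and use $\rho\nabla(\phi+f)=\nabla(\rho^2/2+\tau\rho)$ together with $\partial_n\phi=0$. The terms that are constant or linear in $\mu-\rho$ cancel, which leaves
\begin{equation}\label{eq:Mdot}
\dot\cM\le\frac12\E\int(\mu-\rho)^2\Delta\phi+I_1+I_2+I_3+\tfrac12\E|u|_N^2+C\delta A .
\end{equation}

\emph{Step 2: the terms $I_1$ and $I_2$.} If $\mu$ is replaced by $\rho$ in $I_1$, an integration by parts bounds the result by $C\delta A$. The replacement costs at most $C\sqrt\delta A(\sqrt E+E)$. So $I_1\le CA(\delta+E)$.

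Next, $I_2=\tau\int_D\nabla\cdot(\xi-K^\delta*\xi)\,\de(\E\hrho)$, and the integrand is $O(\sqrt\delta A)$. If $\E\hrho$ is replaced by $\rho$, an integration by parts again gives $O(\delta A)$. By Lemma \ref{le:cond} and Pinsker's inequality, $\|\E\hrho-\rho\|_1\le\sqrt{2H}$ when $\tau>0$. So $I_2\le CA(\delta+H)$.

\emph{Step 3: the term $I_3$.} Integrating by parts in $y$ gives $-\cS(\xi)=\int\mu\,\cK\hrho$. Here $\cK$ is the integral operator with kernel
\[
\mathsf k(y,x)=\nabla_y\cdot\big[(\xi(x)-\xi(y))K^\delta(y-x)\big].
\]
This kernel is $O(A\delta^{-d})$, and it vanishes for $|x-y|>c_0\delta$. Since $\rho$ is Lipschitz on $\Omega$, undoing the integration by parts gives $|\int\rho\,\cK\hrho|\le C\delta A$. Therefore
\[
I_3\le\sqrt E\,\big(\E\|\cK\hrho\|^2\big)^{1/2}+C\delta A .
\]
We claim that
\begin{equation}\label{eq:claim}
\E\|\cK\hrho\|^2\le CA^2(E+H+\delta+\eta).
\end{equation}
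By Taylor's formula, for $z=y-x$ with $|z|\le c_0\delta$,
\begin{equation}\label{eq:taylor}
\mathsf k(y,x)=-\sum_{i,j}\partial_j\xi_i(y)\,\partial_{z_i}\big(z_jK^\delta(z)\big)+O\big(A\delta^{1/2-d}\big).
\end{equation}
The main term has zero integral in $z$. So $\cK\rho=O(\sqrt\delta A)$ outside a layer of width $O(\delta)$ around $\partial\Omega$, and $\|\cK\rho\|^2\le CA^2\delta$. Similarly $\|K^\delta*\rho-\rho\|^2\le C\delta$. It remains to bound $\cK(\hrho-\rho)$.

In case $(b)$, the Fourier transform of $\partial_{z_i}(z_jK^\delta)$ is bounded in modulus by $C|\widehat{K^\delta}|$. By \eqref{eq:taylor} and \eqref{eq:dom},
\[
\|\cK(\hrho-\rho)\|\le CA\big(\|K^\delta*(\hrho-\rho)\|+\sqrt\delta\,\|\mu\|\big),
\]
which proves \eqref{eq:claim}.

In case $(a)$, Lemma \ref{le:cond} gives $\E\|\cK(\hrho-\brho)\|^2\le CA^2\eta$. Split $\brho-\rho=g_1+g_2$, where $g_2=(\brho-\rho)\mathbf 1_{\{\brho>2\rho\}}\ge0$. Since $x\log x-x+1\ge(x-1)^2/4$ on $[0,2]$, Lemma \ref{le:cond} gives $\E\|g_1\|^2\le CH$. Young's inequality gives $\|\cK g_1\|\le CA\|g_1\|$. Because $g_2$ is nonnegative, \eqref{eq:dom} applies to it:
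\[
\|\cK g_2\|\le CA\|K^\delta*g_2\|\le CA\big(\|K^\delta*(\brho-\rho)\|+\|g_1\|\big).
\]
Finally $\E\|K^\delta*(\brho-\rho)\|^2\le C(\eta+E+\delta)$, again by Lemma \ref{le:cond}. This proves \eqref{eq:claim} in case $(a)$.

\emph{Step 4: conclusion.} By \eqref{eq:M}, \eqref{eq:Mdot} and Steps 2 and 3,
\[
\dot\cM\le CA_t\,(\cM+C\delta+\eta)+\tfrac12\E|u|_N^2 .
\]
Since $\int_0^\infty A_t\,\de t<\infty$, Gronwall's inequality and Lemma \ref{le:shadow} give $\cM_T\le C(\delta+\eta+\varsigma)$, with $C$ independent of $T$. Now \eqref{eq:sharp} follows from \eqref{eq:M} and Lemma \ref{le:shadow}.\qed

\section{Lower bounds: Proof of Proposition \ref{pr:lower}}

For $(a)$, the cross terms in $\|\mu\|^2$ are nonnegative, so $\|\mu\|^2\ge\|K\|^2\eta$.

For $(b)$, the left side is at least the variance of $\mu$, which equals $N^{-1}(\|K^\delta\|^2-\|\E\mu\|^2)$.

For $(c)$, let $L_a$ be the set of points of $\Omega$ within distance $a\delta$ of $\partial\Omega$, so that $|L_a|\asymp a\delta$. Let $a\le1$. Since $\mu=0$ on $\partial\Omega$, Poincar\'e's inequality along normals and \eqref{eq:dom} give
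\[
\|\mu\|_{L^2(L_a)}\le Ca\delta\,\|\nabla\mu\|_{L^2(L_a)}\le Ca\,\|\mu\|_{L^2(L_C)} .
\]
With $e=\|\mu-g\|$, this implies $c\,c_1\sqrt{a\delta}-e\le Ca(c_2\sqrt\delta+e)$. Taking $a$ to be a small enough constant gives $e^2\ge c'\delta$.\qed

\end{document}
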